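\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Ramanujan-style congruences via $q$-expansions]
{Ramanujan-style congruences for prime level via $q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Kumari, Moree and Singh gave a criterion for an Eisenstein series of
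weight $k$ and prime level $p$ to be congruent, modulo a prime above $\ell$, to
a newform with the same Atkin-Lehner eigenvalue. We give a short proof that
uses no Galois representations, no form of Ihara's lemma and no quoted level
raising theorem. The newform is obtained, together with its sign, by computing
the trace of a product and taking a determinant. The proof works for every
$\ell\ge5$, so that the hypotheses $\ell\ge k-1$ and $p\not\equiv-1\pmod\ell$
of the original criterion can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
For even $k\ge2$ and $q=e^{2\pi iz}$, consider the Eisenstein series
$$E_k(z)=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n,\qquad
\sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1},$$
with $B_k$ the $k$th Bernoulli number. Ramanujan found that the normalized cusp
form $\Delta$ of weight $12$ satisfies $\Delta\equiv E_{12}\pmod{691}$.
Congruences of this kind in level one and general weight are treated by
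Datskovsky-Guerzhoy \cite{dagu}. In prime level they are due to Mazur
\cite{maz} for $k=2$, and to Billerey-Menares \cite{bime} and Dummigan-Fretwell
\cite{dufr} for $k\ge4$. Gaba-Popa \cite{gapo} used period polynomials and
Ihara's lemma to prescribe the Atkin-Lehner eigenvalue as well, assuming
$\ell>k+1$ and a condition on Bernoulli numbers.

Let $p$ be a prime and $\eps\in\{\pm1\}$, with $\eps=-1$ if $k=2$. Write
$M_k(N)$ and $S_k(N)$ for the spaces of modular forms and cusp forms on
$\Gamma_0(N)$. A superscript $\eps$ indicates the $\eps$-eigenspace of the
Atkin-Lehner involution $W_p$. The Eisenstein series in $M_k^\eps(p)$ is
$$E_{k,p}^\eps(z)=E_k(z)+\eps p^{k/2}E_k(pz).$$
The main theorem of Kumar, Kumari, Moree and Singh reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{kkms}}]\label{old}
Let $k,p,\eps$ be as above, and suppose that the prime $\ell$ satisfies
$\ell\ge\max\{5,k-1\}$ and $p\not\equiv-1\pmod\ell$. These two conditions are
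equivalent:
\begin{itemize}
\item[$(1)$] $\ell$ divides both $\frac{B_k}{2k}(\eps+p^{k/2})$ and
$(\eps+p^{k/2})(\eps+p^{k/2-1})$;
\item[$(2)$] some newform $f\in S_k^\eps(p)$ satisfies
$f\equiv E_{k,p}^\eps\pmod\lambda$ for a prime $\lambda$ above $\ell$ in its
coefficient field.
\end{itemize}
\end{thm}

\subsection{A simpler proof and a strengthening of Theorem \ref{old}}
We prove the following statement, which contains Theorem \ref{old} as well as
its variant \cite[Theorem 1.3]{kkms}.

\begin{thm}\label{main}
Let $k\ge2$ be even, $p$ a prime and $\eps\in\{\pm1\}$, with $\eps=-1$ if
$k=2$. Then $(1)$ and $(2)$ are equivalent for every prime $\ell\ge5$.
\end{thm}

As in \cite{bime,dufr,kkms}, we begin by finding a cusp form congruent to
$E_{k,p}^\eps$. The difficulty is that this form may be old. Our proof
simplifies that of \cite{kkms} in three ways.
\begin{itemize}
\item[(a)] A cusp form congruent to $E_{k,p}^\eps$ is written down explicitly,
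in place of an appeal to the $q$-expansion principle and Carayol's lemma.
\item[(b)] In \cite{kkms} the old case is referred to the level raising theorem
of Ribet \cite{rib} and Diamond \cite{dia}, which rests on Ihara's lemma and on
duality in integral cohomology, and which forces $\ell\ge k-1$. We prove the
level raising that is needed, by a computation with power series.
\item[(c)] In \cite{kkms} the sign of the newform is found afterwards, from
Deligne's Galois representations, the Chebotarev density theorem and Langlands'
description of the local representation at $p$. This forces
$p\not\equiv-1\pmod\ell$. We construct the newform inside the
$\eps$-eigenspace, so this step disappears.
\end{itemize}

Apart from the classical theory of modular forms, we quote two standard facts:
the number of unit eigenvalues of $U_\ell$ is periodic in the weight, and the
Kubota-Leopoldt zeta function is given by a power series. They are stated in
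Sections \ref{ss:mod} and \ref{ss:fam}. Neither compares level $1$ with level
$p$ or says anything about the existence of newforms.

The idea behind (b) is the following. On oldforms of sign $\eps$, the trace to
level one is given by the operator $t=p+1+\eps p^{1-k/2}T_p$. If the desired
newform did not exist, the Eisenstein component of certain explicit products
would be old, and so its trace would lie in the image of $t$. As a function of
the weight, $\det t$ would then divide two explicit polynomials in $p^{k/2}$.
These are coprime by the trivial bound for Hecke eigenvalues. Hence $\det t$
would be a unit, contrary to $(1)$.

Several ingredients are borrowed. Gaba-Popa \cite{gapo} start from the same
operator $t$. Removing a constant term by means of a form with constant term
$1$ is an old device, see \cite{dagu} and \cite[Section 5]{kkms}. The use of
quaternion algebras for Mazur's congruence is also well known
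\cite{gro,eme,mar}. Producing a family by multiplying with an Eisenstein series
and projecting is a technique of Hida and Wiles (\cite[Chapter 7]{hidb},
\cite{wil}), and level raising in families occurs in \cite{wil} and, through an
analogue of Ihara's lemma, in Newton \cite{new}. What we believe to be new is
the determinant argument of Section \ref{s:raise}.

Among later works, Fretwell-Roberts \cite{frro} and Kumar-Mishra \cite{kumi}
study squarefree levels. Lang-Pollack-Wake \cite{lpw} obtain Eisenstein
congruences, Mazur's among them, from the modular representation theory of
$\mathrm{PGL}_2(\F_p)$; their method requires $p\equiv\pm1\pmod\ell$.

\subsection{Plan of the article}
Section \ref{s:pre} collects standard material. In Section \ref{s:main} we
deduce Theorem \ref{main} from Theorem \ref{raise}, which is proved in Section
\ref{s:raise}. Section \ref{s:ex} has two examples.

\section{Preliminaries}\label{s:pre}

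\subsection{Notation}
A prime divides a rational number if it divides its reduced numerator. We write
$a_f(n)$ for the coefficient of $q^n$ in $f$. Congruences are coefficientwise,
and a bar denotes reduction modulo $\ell$. We fix an embedding of
$\overline\Q\subset\mathbb C$ into $\overline\Q_\ell$, which selects a prime
$\lambda$ above $\ell$ in every number field. In this section and in Section
\ref{s:raise}, $\ell\ge5$ is a prime different from $p$. We put
$$k_j=k+2(\ell-1)j\qquad(j\ge0),$$
so that $p^{k_j/2}\equiv p^{k/2}\pmod\ell$.

\subsection{Operators and newform theory}\label{ss:op}
Define $U$ and $V$ on power series by $a_{Uf}(n)=a_f(pn)$ and $Vf(q)=f(q^p)$.
Then
\begin{equation}\label{UV}
U(f\cdot Vg)=Uf\cdot g.
\end{equation}
In even weight $\kappa$, which will be clear from the context, we set
\begin{align*}
\iota&=1+\eps p^{\kappa/2}V, & T&=p^{1-\kappa/2}U+p^{\kappa/2}V,\\
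\Tr&=1+\eps p^{1-\kappa/2}U, & t&=p+1+\eps T.
\end{align*}
On $M_\kappa^\eps(p)$ the operator $\Tr$ is the trace to level one, but only
the formula will be used. Since $UV=1$, we have
\begin{equation}\label{tri}
\Tr\circ\,\iota=t.
\end{equation}
On series without constant term, over $\Z_\ell$ or $\F_\ell$, the map $\iota$
is bijective, with inverse $\sum_{i\ge0}(-\eps p^{\kappa/2}V)^i$.

Let $N\in\{1,\ell\}$. The involution $W_p$ in level $pN$ respects products and
commutes with the Hecke operators at primes other than $p$. It sends
$g\in M_\kappa(N)$ to $p^{\kappa/2}Vg$, so that
$\iota g\in M_\kappa^\eps(pN)$. By Atkin-Lehner theory \cite{atle}, the space
$S_k^\eps(p)$ is the direct sum of $\iota S_k(1)$ and the span of its newforms,
and each such newform satisfies
\begin{equation}\label{AL}
Uf=a_f(p)f,\qquad a_f(p)=-\eps p^{k/2-1}.
\end{equation}

On $S_\kappa(N)$ we have $T=p^{1-\kappa/2}T_p$. This operator is self-adjoint,
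and it is a sum of $p+1$ slash operators, each of which preserves
$\sup_z(\operatorname{Im}z)^{\kappa/2}|f(z)|$. This gives the trivial bound:
\begin{equation}\label{triv}
\text{the eigenvalues of $T$ on $S_\kappa(N)$ lie in $[-p-1,\,p+1]$.}
\end{equation}

Finally, let $H_a=-\frac{2a}{B_a}E_a$ and $A=H_{\ell-1}\cdot VH_{\ell-1}$. The
form $A\in M_{2(\ell-1)}(p)$ is fixed by $W_p$, and $A\equiv1\pmod\ell$ by the
von Staudt-Clausen theorem.

\subsection{Modular forms modulo $\ell$}\label{ss:mod}
The spaces $S_\kappa(N)$ with $N\mid p\ell$, and their $W_p$-eigenspaces when
$p\mid N$, have bases with integer coefficients. Let
$\cS_\kappa(N)\subset q\Z_\ell\ps q$ be the $\Z_\ell$-span of the forms with
integer coefficients, and let
$\bS_\kappa(N)=\cS_\kappa(N)/\ell\cS_\kappa(N)\subset q\F_\ell\ps q$. Define
$\cS^\eps_\kappa(N)$ and $\bS^\eps_\kappa(N)$ likewise.

The polynomial ring $\TT=\Z[T_r:r\ne p\text{ prime}]$ acts on these modules by
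\begin{equation}\label{hecke}
a_{T_rf}(n)=a_f(rn)+r^{\kappa-1}a_f(n/r),
\end{equation}
where the last term is omitted if $r\nmid n$ or $r\mid N$. As operators on
power series, the $T_r$ commute with $U$ and $V$. Modulo $\ell$, the operators
$T_r$, $\iota$ and $t$ are the same for all these levels and all weights $k_j$.
Each module above is the direct sum of its localizations at finitely many
maximal ideals $\m\ni\ell$ of $\TT$. We call $\m$ \emph{ordinary} if
$T_\ell\notin\m$.

Our first quoted fact is due to Hida (\cite[Section 3]{hida}; see also
\cite{goma}). It goes back to the observation of Serre \cite[Section 2]{ser}
and Jochnowitz \cite{joc} that $U_\ell$ lowers large weights modulo $\ell$.

\begin{thm}\label{hida}
Let $\ell\nmid N$. For even $\kappa\ge4$, the number of eigenvalues of $U_\ell$
on $S_\kappa(N\ell)$ that are $\ell$-adic units, counted with multiplicity,
depends only on $N$ and on $\kappa$ modulo $\ell-1$.
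\end{thm}

This is also the number of unit eigenvalues of $T_\ell$ on $S_\kappa(N)$.
Indeed, each eigenvalue $a$ of the latter contributes the two roots of
$x^2-ax+\ell^{\kappa-1}$ to the spectrum of $U_\ell$, and the remaining
eigenvalues of $U_\ell$ are $\pm\ell^{\kappa/2-1}$ \cite{atle}.

\begin{lem}\label{same}
If $k\ge4$ and $\m$ is ordinary, then for all $j\ge0$
$$\bS_{k_j}(\ell)_\m=\bS_k(1)_\m\qquad\text{and}\qquad
\bS^\eps_{k_j}(p\ell)_\m=\bS^\eps_k(p)_\m.$$
\end{lem}

\begin{proof}
Multiplication by $H_{\ell-1}^{2j}$, respectively $A^j$, shows that the right
side is contained in the left. Add up the dimensions over all ordinary $\m$,
and in the second case over both signs. Each total counts unit eigenvalues, so
the totals on the two sides agree. Hence every inclusion is an equality.
\end{proof}

\subsection{Families}\label{ss:fam}
Let $\kappa$ run over the weights $k_j$ with $j\ge2$. We regard
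$\Lambda=\Z_\ell\ps X$ as a ring of functions of $\kappa$ by putting
$X=(1+\ell)^\kappa-1$. This is legitimate because a non-zero power series has
only finitely many zeros in $\ell\Z_\ell$. An element of $\Lambda$ is a unit
exactly when its values are units. Since $\Lambda$ is compact and evaluation is
continuous, a pointwise limit of functions in $\Lambda$ lies in $\Lambda$.

For a positive integer $d$ prime to $\ell$, write
$d^{\ell-1}=(1+\ell)^{2(\ell-1)s}$ with $s\in\Z_\ell$. Then
$d^{\kappa/2}=d^{k/2}(1+\ell)^{-ks}(1+X)^s$ is a unit of $\Lambda$. For $d=p$
we have $s\ne0$, and therefore
\begin{equation}\label{y}
y:=p^{\kappa/2}\in\Lambda^\times\quad
\text{has non-constant image in }\F_\ell\ps X.
\end{equation}

A \emph{family} is a power series in $q$, depending on $\kappa$, all of whose
coefficients lie in $\Lambda$. The formulas above show that $U$, $V$, $t$ and
the Hecke operators \eqref{hecke} in level $\ell$ or $p\ell$ preserve families.
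So does $\iota^{-1}$, on families without constant term.

For a positive multiple $a$ of $\ell-1$, dividing
$E_a(z)-\ell^{a-1}E_a(\ell z)$ by its constant term gives
$$G_a=1+c_a\sum_{n\ge1}\Big(\sum_{d\mid n,\ \ell\nmid d}d^{a-1}\Big)q^n
\in M_a(\ell),\qquad c_a=\frac{-2a}{(1-\ell^{a-1})B_a}.$$
This form satisfies $TG_a=(p^{a/2}+p^{1-a/2})G_a$. Our second quoted fact is
Iwasawa's description of the Kubota-Leopoldt zeta function, see
\cite[Section 4]{ser} or \cite[Theorem 7.10 and Lemma 7.12]{was}.

\begin{thm}\label{KL}
There is a $\varphi\in X\Lambda$ such that $c_a=\varphi((1+\ell)^a-1)$ for
every positive multiple $a$ of $\ell-1$.
\end{thm}

It follows that for $b\in\{k_0,k_1\}$ the series $G_{\kappa-b}$ is a family,
and that $G_{\kappa-b}\equiv1\pmod\ell$.

\section{Proof of Theorem \ref{main}}\label{s:main}
Write $E=E_{k,p}^\eps=c+\iota\sigma$, where
$$c=-\eps\frac{B_k}{2k}(\eps+p^{k/2}),\qquad
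\sigma=\sum_{n\ge1}\sigma_{k-1}(n)q^n.$$
Suppose that $(2)$ holds. The constant terms give $\ell\mid c$, and by
\eqref{AL}
$$a_E(p)-a_f(p)=1+p^{k-1}+\eps p^{k/2}+\eps p^{k/2-1}
=(\eps+p^{k/2})(\eps+p^{k/2-1}).$$
Thus $(1)$ holds.

Now assume $(1)$. Then $\ell\ne p$, since $c=(p-1)/24$ if $k=2$, while the
product just displayed is $1$ modulo $p$ if $k\ge4$. We have
$\overline E=\iota\overline\sigma$. As $T\sigma=(p^{k/2}+p^{1-k/2})\sigma$, we
also have
\begin{equation}\label{tzero}
t\sigma=\eps p^{1-k/2}(\eps+p^{k/2})(\eps+p^{k/2-1})\,\sigma\equiv0\pmod\ell.
\end{equation}
The series $\overline E$ is annihilated by the ordinary maximal ideal
$$\m=(\ell,\ T_r-1-r^{k-1}:r\ne p).$$

\medskip\noindent
\textbf{Step 1.} \emph{We have $\overline E\in\bS_k^\eps(p)_\m$.}
As $W_p$ exchanges the two cusps of $\Gamma_0(p)$, a form in $M_\kappa^\eps(p)$
with constant term $0$ is cuspidal.

For $k\ge4$, choose a monomial $H$ of weight $k$ in $H_4$ and $H_6$, and put
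$$F(z)=H(z)\left(\frac{\Delta(z)^p}{\Delta(pz)}\right)^{\ell-1}\in1+q\Z\ps q.$$
Then $F|W_p$ is a power of $p$ times
$H(pz)(\Delta(pz)^p/\Delta(z))^{\ell-1}\in q\Z\ps q$. Therefore
$$E\,A^{6(p-1)}-c\,(F+\eps F|W_p)$$
is a cusp form of sign $\eps$ and weight $k_{6(p-1)}$ whose reduction is
$\overline E$. The claim follows from Lemma \ref{same}.

For $k=2$, let $\Theta\in M_2(p)$ be the theta series of the norm form on a
maximal order of the quaternion algebra ramified at $p$ and $\infty$
\cite{gro}. It lies in $1+q\Z\ps q$. The space $M_2(p)$ is spanned by $E$ and
by newforms, and $W_p=-U$ on each of these. Hence
$E-\frac c2(\Theta+U\Theta)$ is a cusp form of sign $-1$ whose reduction is
$\overline E$.

\medskip\noindent
\textbf{Step 2.} \emph{Some newform $f\in S_k^\eps(p)$ has
$a_f(r)\equiv1+r^{k-1}\pmod\lambda$ for all primes $r\ne p$.}
If not, the decomposition into old and new forms shows that $\cS_k(1)_\m$ and
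$\cS_k^\eps(p)_\m$ have the same rank. As $\iota$ is injective modulo $\ell$,
this gives
\begin{equation}\label{allold}
\iota\,\bS_k(1)_\m=\bS_k^\eps(p)_\m.
\end{equation}
By Step 1 and the injectivity of $\iota$, the non-zero series $\overline\sigma$
lies in $\bS_k(1)_\m$. For $k=2$ this is absurd, because $S_2(1)=0$. For
$k\ge4$, Theorem \ref{raise} below says that $t$ is invertible on
$\bS_k(1)_\m$, which contradicts \eqref{tzero}.

\medskip\noindent
\textbf{Step 3.} \emph{This newform satisfies $f\equiv E\pmod\lambda$.}
The Hecke relations give $a_f(n)\equiv\sigma_{k-1}(n)=a_E(n)$ for $p\nmid n$.
By \eqref{tri} and \eqref{tzero} we have $\Tr\overline E=0$, that is,
$U\overline E=-\eps p^{k/2-1}\overline E$. By \eqref{AL}, $f$ has the same
$U$-eigenvalue, so the congruence extends to all $n\ge1$. It holds for $n=0$
since $\ell\mid c$.\qed

\section{Level raising with a prescribed sign}\label{s:raise}

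\begin{thm}\label{raise}
Let $k\ge4$ and let $\m$ be any ordinary maximal ideal of $\TT$. If
\eqref{allold} holds, then $t$ is invertible on $\bS_k(1)_\m$.
\end{thm}

\begin{proof}
For $j\ge0$ put $L_{k_j}=\cS_{k_j}(\ell)_\m$. By Lemma \ref{same}, all these
free $\Z_\ell$-modules have the same reduction $\bS_k(1)_\m$. Choose
$n_1,\dots,n_d$ such that $f\mapsto(a_f(n_1),\dots,a_f(n_d))$ is an isomorphism
$\bS_k(1)_\m\to\F_\ell^d$. By Nakayama's lemma, the same coefficients are
coordinates on every $L_{k_j}$. All determinants below refer to these
coordinates.

From now on $\kappa$ runs over the $k_j$ with $j\ge2$. Lemma \ref{same},
\eqref{allold} and Nakayama's lemma give
\begin{equation}\label{onto}
\iota L_\kappa=\cS_\kappa^\eps(p\ell)_\m.
\end{equation}
It suffices to show that $D(\kappa)=\det(t\mid L_\kappa)$ is a unit.

\medskip\noindent
\textbf{Step 1.} \emph{The projector.}
Let $e$ be the projection onto the $\m$-component of $\cS_\kappa(\ell)$ or
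$\cS^\eps_\kappa(p\ell)$. Only finitely many maximal ideals $\n\ne\m$ have
$\cS_k(p)_\n\ne0$. The product of these ideals and $(T_\ell)$ is not contained
in $\m$, so it contains an element $\tau\equiv1\pmod\m$. By Lemma \ref{same},
$\tau$ lies in every maximal ideal other than $\m$ that occurs in
$\cS_\kappa(\ell)$ or $\cS^\eps_\kappa(p\ell)$. Hence
$e=\lim_{n\to\infty}\tau^{\ell^n}$ for every $\kappa$. Since $\Lambda$ is
closed under pointwise limits, $e$ sends a family with values in one of these
spaces to a family. Since $\tau$ commutes with $U$, we have
$\Tr e\Phi=e\Tr\Phi$ whenever $\Phi\in\cS^\eps_\kappa(p\ell)$ and
$\Tr\Phi\in\cS_\kappa(\ell)$.

\medskip\noindent
\textbf{Step 2.} \emph{The trace of a product.}
Fix $b\in\{k_0,k_1\}$, and put $a=\kappa-b$, $G=G_a$ and
$\mu=p^{a/2}+p^{1-a/2}$. For $h\in L_b$, the form
$$\Phi(h)=G\cdot(h|W_p)+\eps\,(G|W_p)\cdot h
=p^{b/2}\,G\cdot Vh+\eps p^{a/2}\,VG\cdot h$$
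lies in $\cS_\kappa^\eps(p\ell)$. By \eqref{UV},
$$\eps p^{1-\kappa/2}\,U\Phi(h)=\eps p^{1-a/2}\,UG\cdot h+p^{1-b/2}\,G\cdot Uh.$$
Adding the two lines, we find
\begin{equation}\label{key}
\Tr\Phi(h)=G\cdot Th+\eps\,TG\cdot h=G\cdot(T+\eps\mu)h.
\end{equation}
Define linear maps $\alpha,\beta\colon L_b\to L_\kappa$ by
$$\alpha(h)=e(Gh),\qquad\beta(h)=\iota^{-1}e\,\Phi(h).$$
It is \eqref{onto} that makes $\beta$ take values in $L_\kappa$. On applying
$e$ to \eqref{key} and using \eqref{tri}, we obtain
\begin{equation}\label{factor}
t\circ\beta=\alpha\circ(T+\eps\mu).
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{Determinants.}
For fixed $h$, the series $\alpha(h)$, $t\alpha(h)$ and $\beta(h)$ are
families, by Step 1 and Section \ref{ss:fam}. So $\det\alpha$,
$\det(t\alpha)$ and $\det\beta$ belong to $\Lambda$. We have
$Gh\equiv h\pmod\ell$, and $e$ fixes $\overline h\in\bS_\kappa(\ell)_\m$. Thus
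$\alpha(h)\equiv h\pmod\ell$, so that $\det\alpha\in\Lambda^\times$ and
$D=\det(t\alpha)/\det\alpha\in\Lambda$.

With $y=p^{\kappa/2}$, we have on $L_b$
$$T+\eps\mu=\eps p^{-b/2}y^{-1}\big(y^2+\eps p^{b/2}yT+p^{b+1}\big).$$
Taking determinants in \eqref{factor} therefore shows that
\begin{equation}\label{div}
D\ \text{ divides }\ Q_b(y)\ \text{ in }\Lambda\qquad(b=k_0,k_1),
\end{equation}
where $Q_b\in\Z_\ell[Y]$ is the monic polynomial
$$Q_b(Y)=\det\big(Y^2+\eps p^{b/2}YT+p^{b+1}\mid L_b\big).$$

\medskip\noindent
\textbf{Step 4.} \emph{Coprimality.}
A root of $Q_b$ is an algebraic number $p^{b/2}Z$, where
$Z^2+\eps\theta Z+p=0$ for some eigenvalue $\theta$ of $T$ on $S_b(\ell)$. By
\eqref{triv}, either $Z$ is non-real and $|Z|=\sqrt p$, or $Z$ is real and
$|Z|+p/|Z|\le p+1$. In both cases the root has complex absolute value in
$[p^{b/2},p^{b/2+1}]$. The intervals for $b=k_0$ and $b=k_1$ are disjoint, so
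$Q_{k_0}$ and $Q_{k_1}$ are coprime in $\Q_\ell[Y]$. The ideal that they
generate in $\Z_\ell[Y]$ thus contains a power of $\ell$, and by \eqref{div}
this power is divisible by $D$.

As $\ell$ is a prime element of $\Lambda$, either $D$ is a unit or
$\ell\mid D$. In the second case \eqref{div} would make
$\overline y\in\F_\ell\ps X$ a root of a monic polynomial over $\F_\ell$, hence
a constant. This contradicts \eqref{y}, so $D$ is a unit.
\end{proof}

\section{Numerical examples}\label{s:ex}

\begin{example}
Let $k=12$, $p=7$ and $\eps=1$. Then $5\mid1+7^6$ and
$$\frac{B_{12}}{24}(1+7^6)=-\frac{5\cdot181\cdot691}{504}.$$
By Theorem \ref{main}, a newform in $S_{12}^{+1}(7)$ is congruent to
$E_{12,7}^{+1}$ modulo a prime above $5$. This congruence, for which
$\ell<k-1$, was observed by computation in \cite[Section 6]{kkms}.
\end{example}

\begin{example}
Let $\ell=37$, $k=68$ and $p=73$. Since $37\mid B_{32}$, Kummer's congruence
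gives $37\mid B_{68}/136$. As $p\equiv-1\pmod{37}$, the product
$(\eps+p^{34})(\eps+p^{33})$ is divisible by $37$ for both signs. So for each
$\eps$ there is a newform in $S_{68}^\eps(73)$ congruent to $E_{68,73}^\eps$
modulo a prime above $37$. Here both extra hypotheses of Theorem \ref{old}
fail, and neither \cite[Theorem 1]{gapo} nor \cite[Theorem 1.3]{kkms} applies.
\end{example}

\end{document}
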